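\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,enumitem}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\expec}{\operatorname{\mathsf{E}}}
\newcommand{\pr}{\mathsf{P}}
\newcommand{\qr}{\mathsf{Q}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
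\newcommand{\indep}{\mathrel{\perp\!\!\!\perp}}
\newcommand{\HR}{H\"usler--Reiss}

\title{Extremal conditional independence without a multiinformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Graphical models for extremes rest on a notion of conditional independence for exponent measures. For a probability distribution with finite multiinformation, conditional independence is encoded by the modularity of one supermodular set function, and this is the basis of the information calculus by which some independence statements are deduced from others. Such a function was recently found for the \HR{} family. Whether one exists for exponent measures in general has remained undecided.

We show that it does not. We construct a $13$-variate exponent measure that violates an inference rule obeyed by all finite-valued random vectors and all \HR{} models. The measure can be taken to be max-linear or to have an infinitely differentiable density.

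We also identify what remains of the calculus. Under an integrability condition, extremal conditional independence is characterized by a family of set functions, one per variable, and the extreme directions. With a single extreme direction, a linear inference rule is then valid whenever its conclusions share a variable. Finally, on conditioning sets of size at least two, exponent measures and arbitrary random vectors produce exactly the same independence structures, and the bound two cannot be lowered.
\end{abstract}

\section{Introduction}

The joint tail of a multivariate distribution is described by its exponent measure. In high dimensions, this measure can only be interpreted or estimated under structural assumptions, and conditional independence is a natural one. Since an exponent measure has infinite mass, the usual definition does not apply. \citet{EH20} proposed a substitute for multivariate Pareto distributions with a density, and \citet{EIS22} extended it to general exponent measures, including max-linear ones and those charging lower-dimensional faces of the orthant. The resulting notion, \emph{extremal conditional independence}, underlies extremal graphical and causal models \citep{EV22,HES22,EGR25}.

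To reason with such models, one needs to know which independence statements follow from which. For probability distributions, the main tool is the multiinformation. When finite, it is a supermodular function of the set of variables, and a conditional independence statement holds if and only if the corresponding supermodularity inequality is an equality \citep[Corollary~2.2]{St05}. Every linear identity between these inequalities therefore yields an inference rule. The semi-graphoid axioms arise in this way, and so does the infinite family by which \citet{St92} showed that no finite axiomatization exists. The same mechanism supports the theory of structural imsets \citep{St05} and inference by linear programming \citep{BHLS10}.

Less is known for extremes. The semi-graphoid axioms hold \citep{EIS22}. Extremal conditional independence is equivalent to ordinary conditional independence for an associated L\'evy process \citep{EIT24} or Poisson process \citep{BR26}, but these objects have infinite multiinformation in general, so the calculus above cannot be applied to them. The closest result is due to \citet{DER26}. For \HR{} models, they found a determinantal set function that has both properties of the multiinformation; see also \citet{ACGR26} for the algebra of these models. Their proof uses Gaussian conditional distributions, and we know of no such result for general exponent measures, not even for max-linear ones. The question is thus whether every exponent measure, or at least every max-linear or smooth one, has a multiinformation.

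Our main result, Theorem~\ref{thm:main}, answers this question in the negative. It excludes every supermodular function, not just a particular candidate. The obstruction is specific to infinite measures. Conditioning on one variable being large produces a probability distribution, and this distribution depends on the variable chosen. Two information densities can then cancel pointwise although each has a positive mean under its own distribution. We force such a cancellation by conditional independence statements alone. The density in our example vanishes on part of the orthant, and we do not settle the question for densities that are positive everywhere.

Two positive results delimit the counterexample. First, each variable gives rise to a set function that detects all true statements and has the right sign on the statements conditioned on that variable (Theorem~\ref{thm:rooted}). This recovers a large part of the calculus. Second, we determine all the independence structures that exponent measures can have on conditioning sets of size at least two (Theorem~\ref{thm:ordertwo}).

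Section~\ref{sec:background} introduces exponent measures and extremal conditional independence. Section~\ref{sec:multi} relates multiinformation to inference rules and constructs the set functions attached to single variables. The counterexample occupies Section~\ref{sec:model}, and Section~\ref{sec:compare} compares extremal and ordinary independence structures. Section~\ref{sec:conclusion} lists some remaining questions. The proofs are collected in the appendices.

\section{Background}
\label{sec:background}

\paragraph{Notation.}
Let $V$ be a set of $d$ labels and put $\EE=[0,\infty)^V\setminus\{0\}$. For $I\subseteq V$, write $y_I=(y_v)_{v\in I}$. Unions of subsets of $V$ are denoted by juxtaposition, and a label is identified with the corresponding singleton. A \emph{triple} $\tau=(A,B\mid C)$ consists of pairwise disjoint subsets of $V$ with $A$ and $B$ non-empty. Its \emph{order} is $|C|$ and its \emph{variables} are the elements of $ABC$. The symbol $\indep$ is reserved for ordinary conditional independence, and $\ZZ_n$ is the cyclic group of order $n$.

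\subsection{Exponent measures}

An \emph{exponent measure} is a Borel measure $\Lambda$ on $\EE$ such that $\Lambda(c\,\cdot)=c^{-1}\Lambda(\cdot)$ for $c>0$ and $\Lambda(y_v>1)=1$ for $v\in V$. These are the measures for which $x\mapsto\exp\{-\Lambda(\EE\setminus[0,x])\}$ is a max-stable distribution function with unit-Fr\'echet margins. Equivalently, there is a random vector $\Theta$ in $\EE$ with $\expec[\Theta_v]=1$ for all $v$ such that
\begin{equation}
\label{eq:spectral}
  \Lambda(\cdot)=\int_0^\infty \pr[r\Theta\in\cdot\,]\,r^{-2}\,\diff r;
\end{equation}
see \citet[Chapter~5]{Re87}. If the means of $\Theta$ are merely positive and finite, we rescale the coordinates, which affects none of the independence statements below. The measure is \emph{max-linear} if $\Theta$ can be chosen to take finitely many values.

Following \citet{MKS23}, we call $J\subseteq V$ an \emph{extreme direction} if $\Lambda(y_v>0 \text{ iff } v\in J)>0$. For non-empty $I\subseteq V$, the margin $\Lambda_I$ is the image of $\Lambda$ under $y\mapsto y_I$, restricted to $\{y_I\neq0\}$.

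For $k\in V$, the restriction of $\Lambda$ to $\{y_k>1\}$ is a probability measure, denoted by $\pr_k$, with expectation $\expec_k$. Let $Y$ be the coordinate vector. By \eqref{eq:spectral}, under $\pr_k$ the variable $Y_k$ is unit Pareto and independent of $Y/Y_k$, and
\begin{equation}
\label{eq:tilt}
  \expec_k[g(Y/Y_k)]=\expec[\Theta_k\,g(\Theta/\Theta_k);\,\Theta_k>0]
\end{equation}
for measurable $g\geq0$.

\subsection{Extremal conditional independence}

The following definition is that of \citet{EIS22}.

\begin{definition}
\label{def:ci}
A triple $(A,B\mid C)$ \emph{holds} for $\Lambda$ if $Y_A\indep Y_B\mid Y_C$ under $\Lambda_{ABC}(\,\cdot\mid R)$ for every product $R=\prod_{v\in ABC}R_v$ of Borel sets that has positive mass and whose closure does not contain the origin.
\end{definition}

On $\{y_C\neq0\}$, we can disintegrate $\Lambda_{ABC}$ as $\Lambda_C(\diff y_C)\,\kappa(y_C,\diff y_{AB})$ for a probability kernel $\kappa$. The next criterion is also due to \citet{EIS22}. A short proof is included for completeness.

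\begin{lemma}
\label{lem:criterion}
The triple $(A,B\mid C)$ holds if and only if
\begin{enumerate}[label=(\alph*)]
\item $\kappa(y_C,\cdot)$ is the product of its $A$- and $B$-margins for $\Lambda_C$-almost every $y_C\neq0$, and
\item $\Lambda(y_A\neq0,\,y_B\neq0,\,y_C=0)=0$.
\end{enumerate}
If $V$ is the only extreme direction and $k\in C$, the triple holds if and only if $Y_A\indep Y_B\mid Y_C$ under $\pr_k$.
\end{lemma}

For $C=\emptyset$, condition (a) and the restriction $y_C=0$ in (b) are void.

\section{Multiinformation for exponent measures}
\label{sec:multi}

In this section and the next, all triples have order at least one. Leaving out order zero only makes the existence of a multiinformation easier.

\subsection{Definition and characterization}

A \emph{set function} is a real function $m$ on the non-empty subsets of $V$. For $\tau=(A,B\mid C)$, put
\[
  \Delta_m(\tau)=m(ABC)+m(C)-m(AC)-m(BC).
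\]

\begin{definition}
\label{def:multi}
A set function $m$ is a \emph{multiinformation} for $\Lambda$ if $\Delta_m(\tau)\geq0$ for every triple $\tau$, with equality if and only if $\tau$ holds for $\Lambda$.
\end{definition}

\begin{example}[\HR{} model]
\label{ex:HR}
Let $\Gamma$ be a strictly conditionally negative definite variogram matrix. For $k\in I$, let $\Sigma_I^{(k)}$ be the matrix with entries $(\Gamma_{ik}+\Gamma_{jk}-\Gamma_{ij})/2$ for $i,j\in I\setminus k$. The number
\[
  m^{\mathrm{HR}}(I)=-\tfrac12\ln\det\Sigma_I^{(k)}
\]
does not depend on $k\in I$. \citet[Section~3]{DER26} prove that $m^{\mathrm{HR}}$ is a multiinformation for the \HR{} exponent measure with variogram $\Gamma$.
\end{example}

\begin{definition}
A \emph{linear rule} consists of two sets of triples, the premises $\mathcal L$ and the conclusions $\mathcal L'$, for which there are numbers $a_\tau\in\reals$ and $b_\tau>0$ such that
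\begin{equation}
\label{eq:rule}
  \sum_{\tau\in\mathcal L}a_\tau\,\Delta_m(\tau)=\sum_{\tau\in\mathcal L'}b_\tau\,\Delta_m(\tau)
  \qquad\text{for every set function } m.
\end{equation}
An exponent measure or random vector \emph{obeys} the rule if some premise fails for it or all conclusions hold for it.
\end{definition}

For instance, the premises $(1,2\mid3)$, $(1,3\mid4)$, $(1,4\mid2)$ and the conclusions $(1,3\mid2)$, $(1,4\mid3)$, $(1,2\mid4)$ form a linear rule with all coefficients equal to one. A random vector with finite multiinformation obeys every linear rule, by \citet[Corollary~2.2]{St05}. The following duality, familiar from the theory of imsets, shows that Definition~\ref{def:multi} is exactly what the calculus requires.

\begin{proposition}
\label{prop:duality}
An exponent measure has a multiinformation if and only if it obeys every linear rule.
\end{proposition}

\subsection{Set functions attached to one variable}

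To allow for several extreme directions, we use the dominating measure of \citet{EIS22} and \citet{MKS23}, the sum $\upsilon$ of the Lebesgue measures on the faces of the orthant. Away from the origin, $\upsilon$ is the product over $v\in V$ of Lebesgue measure plus a unit mass at zero. If $\Lambda$ has a density with respect to $\upsilon$, each margin $\Lambda_I$ has a density $\lambda_I$ with respect to the corresponding measure on $[0,\infty)^I$. We adopt the convention $\lambda_I(0)=1$.

\begin{definition}
The measure $\Lambda$ is \emph{regular} if it has a density with respect to $\upsilon$ and if $\expec_k|\ln\lambda_I(Y_I)|<\infty$ for all $k\in V$ and non-empty $I\subseteq V$. In that case, we put
\[
  m_k(I)=\expec_k[\ln\lambda_I(Y_I)].
\]
\end{definition}

For $k\in I$, the number $-m_k(I)$ is the entropy of $Y_I$ under $\pr_k$. For $k\notin I$ it is not, since the law of $Y_I$ under $\pr_k$ is then not a restriction of $\Lambda_I$.

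\begin{theorem}
\label{thm:rooted}
Let $\Lambda$ be regular and let $\tau=(A,B\mid C)$.
\begin{enumerate}[label=(\roman*)]
\item If $\tau$ holds, then $\Delta_{m_k}(\tau)=0$ for every $k\in V$.
\item We have $\Delta_{m_k}(\tau)\geq0$ for every $k\in C$. The triple holds if and only if equality occurs for every $k\in C$ and every extreme direction that meets both $A$ and $B$ also meets $C$.
\item If $V$ is the only extreme direction and $k\in ABC$, then $\Delta_{m_k}(\tau)\geq0$, with equality if and only if $\tau$ holds.
\end{enumerate}
\end{theorem}

\begin{corollary}
\label{cor:common}
A regular exponent measure whose only extreme direction is $V$ obeys every linear rule whose conclusions have a variable in common.
\end{corollary}

No condition is imposed on the premises, since part (i) of the theorem applies to all of them.

\begin{remark}
In the \HR{} model, the formula for the Gaussian entropy shows that, on the sets $I$ containing $k$, the difference $m_k(I)-m^{\mathrm{HR}}(I)$ is a constant plus a sum of terms over $v\in I$. The functions $m_k$ thus fit together into a single one. The next section shows that this is a special feature of the model.
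\end{remark}

\section{A model without a multiinformation}
\label{sec:model}

\begin{theorem}
\label{thm:main}
In dimension $d=13$, there is a linear rule with two conclusions, and an exponent measure with single extreme direction $V$ for which all the premises hold and both conclusions fail. This measure has no multiinformation. It can be chosen to be max-linear, or to be regular with an infinitely differentiable density on $(0,\infty)^V$.
\end{theorem}

\begin{corollary}
\label{cor:notprob}
The triples that hold for this measure are not those of any \HR{} model, nor those of any random vector with finite multiinformation. In particular, they are not those of a finite-valued random vector, even when the measure is max-linear.
\end{corollary}

The two conclusions have disjoint sets of variables. Hence the assumption of a common variable cannot be dropped from Corollary~\ref{cor:common}, even for rules with only two conclusions.

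\subsection{Definition and properties}

We begin with a finite set carrying two probability measures. Let $G=\ZZ_5\times\ZZ_2$. Fix maps $f,f':G\to\{1,2,3,4\}\subset\ZZ_5$ whose fibres have sizes
\[
  (n(1),\ldots,n(4))=(4,4,1,1),\qquad (n'(1),\ldots,n'(4))=(1,1,4,4).
\]
Each of the sets $F_j=f^{-1}(j)\times(f')^{-1}(j)$ has four elements. Fix a map $\iota$ from $F=F_1\cup\cdots\cup F_4$ to $\ZZ_2^2$ that is a bijection on each $F_j$. Put
\[
  \Omega=F\times\ZZ_5\times\ZZ_2\times\ZZ_2,
\]
a set with $320$ elements, and denote its coordinates by $((\xi_x,\xi_{x'}),\xi_w,\xi_s,\xi_{s'})$. Writing $\delta=f(\xi_x)=f'(\xi_{x'})$, define the probability mass functions $\qr$ and $\qr'$ and their ratio $\rho$ by
\begin{equation}
\label{eq:Q}
  \qr=\frac{1}{200\,n'(\delta)},\qquad
  \qr'=\frac{1}{200\,n(\delta)},\qquad
  \rho=\frac{\qr'}{\qr}\in\{\tfrac14,4\}.
\end{equation}
The variable $\xi_x$ is uniform on $G$ under $\qr$, whereas $\xi_{x'}$ is uniform on $G$ under $\qr'$. Under both measures, $(\xi_x,\xi_{x'})$ is uniform on $F_\delta$ given $\delta$, and $(\xi_w,\xi_s,\xi_{s'})$ is uniform and independent of $(\xi_x,\xi_{x'})$. We derive six more variables:
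\begin{equation}
\label{eq:derived}
\begin{aligned}
  \xi_b&=\xi_{b'}=\xi_w+\delta, &\qquad \xi_{w'}&=\xi_w,\\
  \xi_t&=(\xi_b,\xi_s)-\xi_x, & \xi_{t'}&=(\xi_b,\xi_{s'})-\xi_{x'},\\
  \xi_z&=(\xi_s,\xi_{s'})-\iota(\xi_x,\xi_{x'}). &&
\end{aligned}
\end{equation}
The variables $\xi_t,\xi_{t'},\xi_z$ are there to certify, through independence and functional dependence alone, that two uniform variables have the same number of values. This Latin square device is classical; see \citet{Ma99} and \citet{Li23}.

The $13$ labels are two \emph{roots} $o$ and $o'$, and the elements of
\[
  U=\{x,w,b,s,t,z\},\qquad U'=\{x',w',b',s',t'\}.
\]

\begin{definition}
\label{def:model}
Let $c$ assign distinct integers to the values of each $\xi_v$. Let $\eps_v$, for $v\in V\setminus o$, be independent of each other and of a point drawn from $\qr$. Either all $\eps_v$ are zero, or all have an infinitely differentiable density with compact support in $(-\frac12,\frac12)$. The \emph{two-root model} is the exponent measure \eqref{eq:spectral} obtained, after rescaling, from
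\[
  \Theta_o=1,\qquad \Theta_{o'}=\rho\,\ee^{\eps_{o'}},\qquad
  \Theta_v=
  \begin{cases}
    \Theta_{o}\exp\{c(\xi_v)+\eps_v\}, & v\in U,\\
    \Theta_{o'}\exp\{c(\xi_v)+\eps_v\}, & v\in U'.
  \end{cases}
\]
\end{definition}

By \eqref{eq:tilt}, conditioning on $Y_o$ being large leads to the law $\qr$, and conditioning on $Y_{o'}$ being large leads to $\qr'$. To make this precise, call a set $I\subseteq V$ \emph{anchored at $o$} if $o\in I$ and if $o'\in I$ whenever $I$ meets $U'$. Sets anchored at $o'$ are defined symmetrically. Let $\xi_I$ be the collection of the variables $\xi_v$ for $v\in I\setminus\{o,o'\}$, together with $\rho$ if $I$ contains both roots.

\begin{lemma}
\label{lem:transfer}
If $C$, $AC$ and $BC$ are anchored at $o$, then $(A,B\mid C)$ holds in the two-root model if and only if $\xi_{AC}\indep\xi_{BC}\mid\xi_C$ under $\qr$. The same is true with $o'$ and $\qr'$ in place of $o$ and $\qr$.
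\end{lemma}

The two conclusions in Theorem~\ref{thm:main} are
\[
  \sigma=(b,w\mid o),\qquad \sigma'=(b',w'\mid o').
\]
Both fail. Indeed, under $\qr$ and under $\qr'$, the variables $\xi_b$ and $\xi_w$ are uniform on $\ZZ_5$ and never equal. Nevertheless, the triples that do hold force the following identity.

\begin{proposition}
\label{prop:identity}
Let $m$ be a set function with $\Delta_m(\tau)=0$ for every triple $\tau$ that holds in the two-root model. Then
\[
  \Delta_m(\sigma)+\Delta_m(\sigma')=0.
\]
\end{proposition}

\subsection{The cancellation in numbers}

Under $\qr$, the information density of the pair $(\xi_b,\xi_w)$, that is, the logarithm of the ratio of the joint probability to the product of the marginal ones, is $\ln\{n(\delta)/2\}$. Under $\qr'$, it is $\ln\{n'(\delta)/2\}$. As Table~\ref{tab:numbers} shows, the two add up to zero for every value of $\delta$.

\begin{table}[ht]
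\centering
\caption{Laws of $\delta$ and information densities of $(\xi_b,\xi_w)$ seen from the two roots.}
\label{tab:numbers}
\begin{tabular}{c|cc|cc}
\toprule
 & \multicolumn{2}{c|}{root $o$, law $\qr$} & \multicolumn{2}{c}{root $o'$, law $\qr'$}\\
$\delta$ & probability & information & probability & information\\
\midrule
$1$ or $2$ & $4/5$ & $\phantom{-}\ln2$ & $1/5$ & $-\ln2$\\
$3$ or $4$ & $1/5$ & $-\ln2$ & $4/5$ & $\phantom{-}\ln2$\\
\bottomrule
\end{tabular}
\end{table}

Each density has mean $\frac35\ln2$ under its own law and mean $-\frac35\ln2$ under the other. For a random vector, both would be averaged under one and the same law. Both means would then be non-negative, and hence zero. An exponent measure provides no such common law.

\section{Comparison with ordinary conditional independence}
\label{sec:compare}

Corollary~\ref{cor:notprob} concerns random vectors with finite multiinformation. Once this restriction is removed, the extremal and the ordinary theory coincide from order two onwards.

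\begin{theorem}
\label{thm:ordertwo}
For a set $\mathcal T$ of triples of order at least two, the following statements are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\mathcal T$ is the set of all such triples that hold for some exponent measure;
\item $\mathcal T$ is the set of all such triples that hold for some exponent measure whose only extreme direction is $V$;
\item $\mathcal T$ is the set of all such triples with $X_A\indep X_B\mid X_C$, for some random vector $X$ in $\reals^V$.
\end{enumerate}
If $X$ in (iii) is finite-valued, the measure in (ii) can be chosen to be max-linear.
\end{theorem}

The implication from (i) to (iii) is the Poisson representation of \citet{EIT24} and \citet{BR26}. The converse is the new part: it shows that homogeneity imposes no additional inference rule among triples of order at least two. At order one, it does.

\begin{proposition}
\label{prop:orderone}
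Let $d=4$. If $(i,j\mid k)$ holds for $\Lambda$ for all distinct $i,j,k$, then every triple of order two holds for $\Lambda$.
\end{proposition}

This implication is false for random vectors. If $X_1,X_2,X_3$ are independent fair bits and $X_4$ is their sum modulo two, any three of the variables are independent, but no triple of order two holds. Hence Theorem~\ref{thm:ordertwo} does not extend to order one.

\section{Conclusion}
\label{sec:conclusion}

The multiinformation of the \HR{} family has no counterpart for general exponent measures, even max-linear or smooth ones. Consequently, procedures that deduce independence statements from linear information identities can return false conclusions when applied to extremes. For regular measures with a single extreme direction, they are safe when the conclusions of the identity share a variable.

Three questions remain. The first is whether a regular exponent measure with a continuous, strictly positive density always has a multiinformation. Our example uses the fact that two disjoint groups of variables both reveal $\delta$, which positivity forbids. The second is the smallest dimension in which a counterexample exists; we have not tried to minimize it. The third is to describe all the additional rules that hold at order one.

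\appendix

\section{Proof of Section~\ref{sec:background}}

\begin{proof}[Proof of Lemma~\ref{lem:criterion}]
Call a product set admissible if it satisfies the conditions of Definition~\ref{def:ci}. Let $k\in C$. We have $Y_A\indep Y_B\mid Y_C$ under $\pr_k$ if and only if $\kappa(y_C,\cdot)$ is a product for almost every $y_C$ with $y_k>1$. By homogeneity, the threshold $1$ can be replaced by any positive number, and therefore by $0$. The last assertion of the lemma thus follows from the first, as (b) is automatic in that case.

Suppose that the triple holds. The sets $\{y_k>1\}$ for $k\in C$ are admissible, which gives (a). Let $\nu$ be the restriction of $\Lambda$ to $\{y_C=0\}$ and assume that $\nu(y_i>0,\,y_j>0)>0$ for some $i\in A$ and $j\in B$. For $u>0$, the set $\{y_i>u,\,y_C=0\}$ is admissible, so $Y_i$ and $Y_j$ are independent on it. It follows that
\[
  q(u,u')=\nu(y_j>u'\mid y_i>u)
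\]
does not depend on $u>0$. By homogeneity, $q$ depends only on $u'/u$, so it is constant. Letting $u'\to\infty$ gives $q=0$, a contradiction. This proves (b).

Conversely, assume (a) and (b) and let $R$ be admissible. Given $y_C\neq0$, the conditional law of $(Y_A,Y_B)$ on $R$ is a product measure restricted to a product set and normalized, hence a product. Some factor $R_v$ is bounded away from zero. If $v\in C$, the event $y_C=0$ does not meet $R$. If $v\in A$, then (b) shows that $Y_B=0$ almost surely on that event, and symmetrically if $v\in B$. In all cases, $Y_A\indep Y_B\mid Y_C$ on $R$.
\end{proof}

\section{Proofs of Section~\ref{sec:multi}}

\begin{proof}[Proof of Proposition~\ref{prop:duality}]
If $m$ is a multiinformation and the premises of a linear rule hold, the left-hand side of \eqref{eq:rule} vanishes. The terms on the right are non-negative, so they all vanish and the conclusions hold.

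Conversely, let $\mathcal L$ be the set of triples that hold, and let $\mathcal M$ be the vector space of set functions $m$ with $\Delta_m(\tau)=0$ for all $\tau\in\mathcal L$. Suppose that no $m\in\mathcal M$ has $\Delta_m(\tau)>0$ for all $\tau\notin\mathcal L$. By Gordan's theorem of the alternative, some non-trivial combination with non-negative coefficients of the functionals $m\mapsto\Delta_m(\tau)$, for $\tau\notin\mathcal L$, vanishes on $\mathcal M$. It is then a linear combination of the functionals that define $\mathcal M$. This is a linear rule that $\Lambda$ does not obey.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rooted}]
The kernel $\kappa$ has density $\lambda_{ABC}/\lambda_C$, and its $B$-margin $\kappa_B$ has density $\lambda_{BC}/\lambda_C$. On $\{y_C\neq0\}$, define
\[
  \tilde\Lambda(\diff y_{ABC})=\Lambda_{AC}(\diff y_{AC})\,\kappa_B(y_C,\diff y_B).
\]
This measure has density $\lambda_{AC}\lambda_{BC}/\lambda_C$. It is homogeneous because $\Lambda_C$, $\Lambda_{AC}$ and $\Lambda_{BC}$ are. Condition (a) of Lemma~\ref{lem:criterion} states that $\Lambda_{ABC}=\tilde\Lambda$ on $\{y_C\neq0\}$.

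(i) Suppose that $\tau$ holds. We claim that
\begin{equation}
\label{eq:pointwise}
  \lambda_{ABC}\,\lambda_C=\lambda_{AC}\,\lambda_{BC}\qquad \Lambda\text{-almost everywhere}.
\end{equation}
On $\{y_C\neq0\}$, this is (a). On $\{y_{ABC}=0\}$, all four factors equal one. On $\{y_C=0,\,y_A\neq0\}$, condition (b) gives $y_B=0$ and $\lambda_{AC}(y_A,0)=\lambda_{ABC}(y_A,0,0)$ almost everywhere, while the other two factors equal one. The case $y_C=0$, $y_B\neq0$ is symmetric. Since $\pr_k$ is a restriction of $\Lambda$, we can take logarithms in \eqref{eq:pointwise} and integrate with respect to $\pr_k$.

(ii) and (iii). By symmetry, we may suppose that $k\in AC$. In both cases, $y_C\neq0$ almost everywhere on $\{y_k>0\}$. The restrictions of $\Lambda_{ABC}$ and $\tilde\Lambda$ to $\{y_k>1\}$ have the same $AC$-margin, so both are probability measures. By definition of $m_k$, the number $\Delta_{m_k}(\tau)$ is the Kullback--Leibler divergence of the first from the second. It is therefore non-negative, and it vanishes if and only if the two measures agree on $\{y_k>1\}$, or equivalently, by homogeneity, on $\{y_k>0\}$.

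Agreement on $\{y_k>0\}$ for all $k\in C$ is condition (a), and the condition on extreme directions in (ii) is condition (b). In the setting of (iii), the set $\{y_k>0\}$ has full measure and (b) is automatic. Lemma~\ref{lem:criterion} concludes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:common}]
Let $k$ be the common variable and apply \eqref{eq:rule} to $m_k$. If the premises hold, the left-hand side vanishes by Theorem~\ref{thm:rooted}(i). By part (iii), each term on the right is non-negative, hence zero, and the corresponding triple holds.
\end{proof}

\section{Proofs of Section~\ref{sec:model}}

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
By Lemma~\ref{lem:criterion}, the triple holds if and only if $Y_A\indep Y_B\mid Y_C$ under $\pr_o$. This property depends only on the $\sigma$-fields generated by $Y_{AC}$, $Y_{BC}$ and $Y_C$. By \eqref{eq:tilt}, and up to the rescaling of the coordinates, we may take $Y=Y_o\Theta$, with $Y_o$ independent of $\Theta$.

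Since $|\eps_v|<\frac12$, the ratio of $Y_v$ to the coordinate of its root determines both $\xi_v$ and $\eps_v$. Likewise, $Y_{o'}/Y_o$ determines both $\rho$ and $\eps_{o'}$. For $I$ anchored at $o$, the vector $Y_I$ therefore generates the same $\sigma$-field as $(Y_o,\xi_I,(\eps_v)_{v\in I\setminus o})$. The variables $Y_o$ and $\eps_v$ are independent of each other and of the point of $\Omega$, and each is attached to at most one of the disjoint sets $A,B,C$. They can thus be removed from the conditional independence statement, which leaves $\xi_{AC}\indep\xi_{BC}\mid\xi_C$ under $\qr$.

For the root $o'$, formula \eqref{eq:tilt} tilts the underlying law by a multiple of $\rho\,\ee^{\eps_{o'}}$. This replaces $\qr$ by $\qr'$ and changes the law of $\eps_{o'}$, but preserves all the independence properties just used. The same argument applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:identity}]
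We first normalize $m$ as in the tightening of polymatroids \citep{MC16}. Put
\[
  h(I)=-m(I)+\sum_{v\in I}\{m(V)-m(V\setminus v)\},\qquad h(A\mid C)=h(AC)-h(C).
\]
Then $h(v\mid V\setminus v)=0$ for every $v$, and
\begin{equation}
\label{eq:hrules}
  h(AB\mid C)=h(A\mid C)+h(B\mid AC),\qquad
  \Delta_m(A,B\mid C)=h(A\mid C)-h(A\mid BC).
\end{equation}
We use three consequences of the hypothesis. Whether a triple holds is always decided by Lemma~\ref{lem:transfer}.
\begin{enumerate}[label=(\Alph*)]
\item If $(A,B\mid C)$ holds, then $h(A\mid BC)=h(A\mid C)$ and $h(AB\mid C)=h(A\mid C)+h(B\mid C)$. This is immediate from \eqref{eq:hrules}.
\item Suppose that $A$ contains no root, that $C$ and $AC$ are anchored at the same root, and that $\xi_A$ is a function of $\xi_C$. Then $h(A\mid C)=0$. Indeed, for $A=\{v\}$, the triple $(v,V\setminus Cv\mid C)$ holds whenever it is defined, so that $h(v\mid C)=h(v\mid V\setminus v)=0$. The general case follows by adding the elements of $A$ one at a time.
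\item If $(A,p\mid C)$ and $(B,p\mid C)$ hold and if $h(A\mid BpC)=h(B\mid ApC)=0$, then $h(A\mid C)=h(B\mid C)$. Indeed,
\[
  h(A\mid C)=h(A\mid pC)=h(AB\mid pC)=h(B\mid pC)=h(B\mid C).
\]
\end{enumerate}
Put $K=\{o,w,b,o',w',b'\}$. This set is anchored at both roots. Since $\rho$ is a function of $\delta=\xi_b-\xi_w$, the collection $\xi_K$ carries the same information as $(\xi_w,\xi_b)$.

\medskip\noindent\emph{Step 1: the root $o$.}
Under $\qr$, the variable $\xi_x$ is uniform on $G$. Given $\xi_x$, the pair $(\xi_b,\xi_s)=(\xi_w+f(\xi_x),\xi_s)$ is uniform on $G$ as well. Their difference $\xi_t$ is therefore independent of each of them, and together with either one it determines the other. By (B) and (C) with $p=t$, and because $(b,s\mid o)$ holds,
\begin{equation}
\label{eq:step1a}
  h(x\mid o)=h(bs\mid o)=h(b\mid o)+h(s\mid o).
\end{equation}
Next, $(x,w\mid o)$ holds and $\xi_b$ is a function of $(\xi_x,\xi_w)$. Hence
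\begin{equation}
\label{eq:step1b}
  h(x\mid o)=h(x\mid wo)=h(xb\mid wo)=h(b\mid wo)+h(x\mid bwo).
\end{equation}
Equating \eqref{eq:step1a} and \eqref{eq:step1b} gives
\[
  \Delta_m(\sigma)=h(b\mid o)-h(b\mid wo)=h(x\mid bwo)-h(s\mid o).
\]
The triple $(x,\{o',w',b'\}\mid bwo)$ holds because $\xi_K$ is a function of $(\xi_w,\xi_b)$. The triple $(s,K\setminus o\mid o)$ holds because $\xi_s$ is independent of $(\xi_w,\xi_b)$. By (A), we obtain
\begin{equation}
\label{eq:rootone}
  \Delta_m(\sigma)=h(x\mid K)-h(s\mid K).
\end{equation}

\medskip\noindent\emph{Step 2: the root $o'$.}
Under $\qr'$, the variable $\xi_{x'}$ is uniform on $G$, the pair $(\xi_{w'},\xi_{s'})$ is uniform and independent of it, and \eqref{eq:derived} reads
\[
  \xi_{b'}=\xi_{w'}+f'(\xi_{x'}),\qquad \xi_{t'}=(\xi_{b'},\xi_{s'})-\xi_{x'}.
\]
Step~1 therefore applies with primed and unprimed labels exchanged, and yields
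\begin{equation}
\label{eq:roottwo}
  \Delta_m(\sigma')=h(x'\mid K)-h(s'\mid K).
\end{equation}

\medskip\noindent\emph{Step 3: both roots.}
Work under $\qr$, conditionally on $(\xi_w,\xi_b)$. Then $\delta$ is fixed, $(\xi_x,\xi_{x'})$ is uniform on the product set $F_\delta$, and $(\xi_s,\xi_{s'})$ is uniform on $\ZZ_2^2$ and independent of it. In particular, $(x,x'\mid K)$ and $(s,s'\mid K)$ hold. Adding \eqref{eq:rootone} and \eqref{eq:roottwo} and using (A), we find
\[
  \Delta_m(\sigma)+\Delta_m(\sigma')=h(xx'\mid K)-h(ss'\mid K).
\]
Since $\iota$ maps $F_\delta$ bijectively onto $\ZZ_2^2$, the variable $\xi_z$ is conditionally the difference of two independent uniform elements of $\ZZ_2^2$. Thus $(xx',z\mid K)$ and $(ss',z\mid K)$ hold. Moreover, given $\xi_z$ and $\xi_K$, the pairs $(\xi_x,\xi_{x'})$ and $(\xi_s,\xi_{s'})$ determine each other. By (B) and (C) with $p=z$, we have $h(xx'\mid K)=h(ss'\mid K)$, which completes the proof.
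\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathcal L$ be the set of triples that hold in the two-root model. By Proposition~\ref{prop:identity}, the functional $m\mapsto\Delta_m(\sigma)+\Delta_m(\sigma')$ vanishes on the common kernel of the functionals $m\mapsto\Delta_m(\tau)$ for $\tau\in\mathcal L$. It is therefore a linear combination of them. This gives a linear rule with premises $\mathcal L$ and conclusions $\sigma$ and $\sigma'$. Both conclusions fail by Lemma~\ref{lem:transfer}, since $\xi_b$ and $\xi_w$ are uniform and never equal. By Proposition~\ref{prop:duality}, there is no multiinformation.

All coordinates of $\Theta$ are positive, so $V$ is the only extreme direction. If the $\eps_v$ vanish, $\Theta$ takes $320$ values and the model is max-linear. Otherwise, $(\ln\Theta_v)_{v\neq o}$ has an infinitely differentiable density with compact support, and by \eqref{eq:spectral} the measure $\Lambda$ has an infinitely differentiable density on $(0,\infty)^V$.

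It remains to check regularity in the second case. Let $j\in I$ and put $u_v=\ln y_v$. In the coordinates $u_I$, the density of $\Lambda_I$ is $\ee^{-u_j}g_I((u_v-u_j)_{v\in I\setminus j})$, where $g_I$ is a bounded probability density with compact support, or $g_I=1$ if $I=\{j\}$. All ratios of coordinates of $\Theta$ are bounded. Under $\pr_k$, each $\ln Y_v$ is therefore integrable, and by \eqref{eq:tilt} the argument of $g_I$ has a density bounded by a constant multiple of $g_I$. Since $\int g_I\,|\ln g_I|<\infty$, we get $\expec_k|\ln\lambda_I(Y_I)|<\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:notprob}]
By Example~\ref{ex:HR} and by \citet[Corollary~2.2]{St05}, the triples that hold for a \HR{} model, or for a random vector with finite multiinformation, are the zeros of $\Delta_m$ for a set function $m$ with $\Delta_m\geq0$. If they were the triples of the two-root model, $m$ would be a multiinformation for that model.
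\end{proof}

\section{Proofs of Section~\ref{sec:compare}}

\begin{proof}[Proof of Theorem~\ref{thm:ordertwo}]
Statement (ii) trivially implies (i).

\medskip\noindent\emph{(i) implies (iii).}
We recall the Poisson argument \citep{EIT24,BR26}. Let $N$ be a Poisson process on $[0,1]\times\EE$ with intensity $\diff u\otimes\Lambda$, and let $N_v$ consist of the pairs $(u,y_v)$ with $y_v>0$. The times $u$ are almost surely distinct, so $N_I=(N_v)_{v\in I}$ is equivalent to the process of pairs $(u,y_I)$ with $y_I\neq0$. Given $N_C$, the marks $(y_A,y_B)$ of its points are independent with laws $\kappa(y_C,\cdot)$, and the points of $N$ with $y_C=0$ form an independent Poisson process $N^0$.

If (a) and (b) of Lemma~\ref{lem:criterion} hold, then the two parts of each mark are conditionally independent, and the points of $N^0$ seen by $A$ and by $B$ lie in disjoint regions. Hence $N_A\indep N_B\mid N_C$.

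Conversely, suppose that $N_A\indep N_B\mid N_C$. The two parts of the mark of a point of $N_C$ are functions of $N_{AC}$ and of $N_{BC}$, respectively. They are thus conditionally independent, which gives (a). For $\eta>0$, the numbers of points of $N^0$ with $\max y_A>\eta$ and with $\max y_B>\eta$ are likewise conditionally independent. As $N^0$ is independent of $N_C$, they are independent. Their covariance is $\Lambda(\max y_A>\eta,\,\max y_B>\eta,\,y_C=0)$, which gives (b).

Each $N_v$ takes values in a standard Borel space and can be encoded by a real random variable $X_v$. This proves (iii).

\medskip\noindent\emph{(iii) implies (ii).}
Take $V=\{1,\ldots,d\}$ and fix a Borel injection $a\mapsto(\beta_j(a))_{j\geq1}$ from $\reals$ into $\{0,1\}^{\mathbb N}$. Put
\[
  \Theta_v=\exp\Big\{\sum_{j\geq1}\beta_j(X_v)\,4^{-(jd+v)}\Big\},\qquad v\in V,
\]
and define $\Lambda$ by \eqref{eq:spectral} after rescaling. The only extreme direction is $V$, and $\Lambda$ is max-linear if $X$ is finite-valued.

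A number has at most one expansion $\sum_i e_i4^{-i}$ with digits $e_i\in\{-1,0,1\}$, because $2\sum_{l>i}4^{-l}<4^{-i}$. Different labels use disjoint digit positions. For $v\neq k$, the ratio $\Theta_v/\Theta_k$ is therefore an injective Borel function of $(X_v,X_k)$.

Let $|C|\geq2$ and $k\in C$. By \eqref{eq:tilt}, under $\pr_k$ we may take $Y=Y_k\Theta/\Theta_k$, where $Y_k$ is independent of $X$ and the law of $X$ is tilted by $\Theta_k$. For every $I\supseteq C$, the vector $Y_I$ generates the same $\sigma$-field as $(Y_k,X_I)$. The tilt is a positive function of $X_C$, so it does not alter conditional laws given $X_C$. By Lemma~\ref{lem:criterion}, the triple $(A,B\mid C)$ holds for $\Lambda$ if and only if $X_A\indep X_B\mid X_C$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:orderone}]
Put $H_{ij}=\expec[\sqrt{\Theta_i\Theta_j}]\in[0,1]$. Under $\pr_k$, the vector $Y/Y_k$ is independent of $Y_k$. If $(i,j\mid k)$ holds, then $Y_i/Y_k$ and $Y_j/Y_k$ are therefore independent under $\pr_k$, and \eqref{eq:tilt} gives
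\[
  \expec\big[\sqrt{\Theta_i\Theta_j};\,\Theta_k>0\big]=H_{ik}H_{jk}.
\]
By condition (b) of Lemma~\ref{lem:criterion}, the left-hand side equals $H_{ij}$.

For any three labels, each of the three coefficients is thus the product of the other two. If one of them is zero, all three are. Otherwise their product equals its own square, and all three equal one. Any two three-element subsets of $V$ share a pair, so either all $H_{ij}$ equal one or all equal zero.

In the first case, equality in the Cauchy--Schwarz inequality gives $\Theta_1=\cdots=\Theta_4$ almost surely. In the second case, at most one coordinate of $\Theta$ is positive. In both cases, conditions (a) and (b) of Lemma~\ref{lem:criterion} are satisfied by every triple of order two.
\end{proof}

\end{document}
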